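# A short proof of the Ndangali–Shabanov classification of bound states in double arrays of thin cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndangali and Shabanov classified the bound states of two parallel periodic arrays of thin dielectric cylinders, for any number of open diffraction channels. We give a short elementary proof. In a bound state every open channel vanishes on both arrays, so the problem reduces to explicit phase conditions and one scalar equation. We also settle their assertion about the number of admissible distances when two channels are open.

## 1. Previous results and what is new

Two parallel periodic arrays of cylinders can trap light at frequencies at which it could radiate. Marinica, Borisov and Shabanov [1] found such states numerically. Ndangali and Shabanov [2] then classified them in the thin-cylinder approximation. Later work treats single arrays [3], closed waveguides [4] and elastic analogues [5], or is mainly numerical [6]. I know of no proof of the classification other than that of [2].

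The present proof replaces the three laborious steps of [2].

1. **Reduction.** In [2] a complex determinant is expanded separately for one and for two open channels, and its real and imaginary parts are analysed case by case. Here the open channels drop out at once, leaving the same equation in every band (Lemma 1).
2. **Excluding intermediate shifts.** In [2] a sine series is factored by an infinite iteration of Abel summation, combined with a chain of ratio estimates. Here its first term dominates the rest (Lemma 2).
3. **Density.** In [2] one constructs a sequence of implicit root functions, proves that a subsequence converges, and differentiates the limit implicitly. Here the phase conditions are solved first. They give explicit curves, on which the intermediate value theorem applies (§4.4).

The following ingredients come from [2] and are reproved below: the argument below the continuum, the phase conditions with their integer parametrization, the geometric decay used in Lemma 2, and the derivative formula in Lemma 3. No result of [2] is assumed.

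There are also two additions to [2]. We prove that the distance is generically unique for two open channels, and we give explicit examples for three to eight open channels.

As in [2], the theorem concerns the thin-cylinder model. No error estimate relative to the full Maxwell problem is claimed.

## 2. The model

Discs of radius $R$ and permittivity $\varepsilon>1$ are centred at $(j,0)$ and $(j+a,d)$, $j\in\mathbb Z$, in the $(x,z)$-plane. Here $0\le a\le\frac12$ and $d>0$. The field has wavenumber $k>0$ and satisfies $u(x+1,z)=e^{i\beta}u(x,z)$. In the notation of [2], $\beta=k_x$ and $d=2h$. The symmetry $(x,z)\mapsto(a-x,d-z)$ reverses $\beta$, so we take $0\le\beta\le\pi$.

Put $\beta_m=\beta+2\pi m$.

- Channel $m$ is *closed* if $|\beta_m|>k$. Then $q_m=\sqrt{\beta_m^2-k^2}$.
- Channel $m$ is *open* if $|\beta_m|<k$. Then $\kappa_m=\sqrt{k^2-\beta_m^2}$ and $q_m=-i\kappa_m$.

As in [2], the thresholds $k=|\beta_m|$ are excluded, since the model is undefined there. They cut the $k$-axis into *bands* $(k_-,k_+)$, each with a fixed number $N$ of open channels:

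| $N$ | band | open channels |
|---|---|---|
| 0 | $(0,\beta)$ | none |
| 1 | $(\beta,\,2\pi-\beta)$ | $0$ |
| 2 | $(2\pi-\beta,\,2\pi+\beta)$ | $0,-1$ |
| $\ge3$ | above $2\pi+\beta$ | $0,-1,1,\dots$ |

Set
$$\omega=e^{2\pi ia},\quad r_m=\frac1{2\pi(|m|+1)},\quad A=\frac{2}{\pi R^2(\varepsilon-1)},\quad L=\frac{\ln(2\pi R)}{\pi},\quad \alpha(k)=\frac A{k^2}+L .$$

**Definition.** A *bound state* is a field
$$u=\sum_{m\in\mathbb Z} e^{i\beta_mx}u_m(z),\qquad u_m(z)=\frac{c\,e^{-q_m|z|}-c'\omega^{-m}e^{-q_m|z-d|}}{q_m},\tag{1}$$
with $(c,c')\ne(0,0)$, which is square integrable on $[0,1]\times\mathbb R$ and satisfies
$$\sum_m\bigl(u_m(0)-r_mc\bigr)=\alpha c,\qquad \sum_m\bigl(-\omega^mu_m(d)-r_mc'\bigr)=\alpha c'.\tag{2}$$

These are the field and the $2\times2$ system of [2, §III], with values $c$ and $-e^{ia\beta}c'$ on the two discs and a common factor $k^2/A$ omitted from (1).

*Origin of the model (not used in the proof).* The Helmholtz equation has the integral form
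$$u(\mathbf r)=\tfrac12k^2(\varepsilon-1)\int_{\text{two discs}}G(\mathbf r-\mathbf r')\,u(\mathbf r')\,\mathrm d\mathbf r',\qquad G=\sum_m \frac{e^{i\beta_mx-q_m|z|}}{q_m}.$$
Near the origin, $G=-\frac1\pi\ln(2\pi|\mathbf r|)-\frac1{2\pi}+\sum_m(q_m^{-1}-r_m)+o(1)$. The thin-cylinder approximation treats $u$ and the regular part of $G$ as constant on each disc. The mean of $\ln|\mathbf r|$ over a disc is $\ln R-\frac12$, so evaluation at the two centres gives (2).

### Two lattice sums

Let $\chi_m$ be $1$ for closed channels and $0$ for open ones. Define
$$D=\sum_m\Bigl(\frac{\chi_m}{q_m}-r_m\Bigr)-\alpha(k),\qquad T=\sum_{m\ \rm closed}\omega^m\,\frac{e^{-dq_m}}{q_m}.$$
The terms of $D$ are $O(m^{-2})$ and those of $T$ decay exponentially. These bounds are locally uniform, also for slightly complex parameters, so both sums are analytic apart from terms whose $q_m$ vanishes. Two facts are immediate.

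- $D$ is real and independent of $a$ and $d$. On each band it is strictly increasing in $k$, and it tends to $+\infty$ at $k_+$.
- $T\to0$ as $d\to\infty$, uniformly while $k$ is bounded and the closed $q_m$ stay away from $0$.

Write $D(k_-)$ for the limit of $D$ at the lower end of the band. It equals $-\infty$ if $k_-=0$. The thinness condition imposed in [2] for $N=1$ and $N=2$ is
$$D(k_-)<0.\tag{H}$$
For fixed $\beta$ and $\varepsilon$ it holds for all small $R$, because $\alpha\to\infty$ as $R\to0$.

## 3. The theorem

**Theorem.**

**(0) $N=0$.** For all $a$, $d$ and $0<\beta\le\pi$ there is a bound state.

**(1) $N=1$.** A pair $(a,\beta)$ with $\beta<\pi$ carries bound states if and only if (H) holds and either $\beta=0$ or $a\in\{0,\frac12\}$. The distances $d$ then form an infinite discrete set. More precisely, each state has $d\kappa_0=n\pi$ for an integer $n\ge1$. Each $n$ gives at most one pair $(k,d)$, and it gives one if $(-1)^n\cos2\pi a\neq1$ or if $n$ is large.

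**(2) $N=2$.** Bound states require $a\in\{0,\frac12\}$ and (H). Here (H) means $\beta>\beta_*$, where $0<\beta_*\le\pi$, and $\beta_*\to0$ as $R\to0$ with $\varepsilon$ fixed. Suppose $\beta_*<\pi$ and $a\in\{0,\frac12\}$.

- The values $\beta<\pi$ that carry a bound state form a countable dense subset of $(\beta_*,\pi)$.
- For each $R$ and all but countably many $\varepsilon$, each of these values carries exactly one distance.
- At $\beta=\pi$ the distances form an infinite discrete set if $a=0$. There are none if $a=\frac12$.

**(3) $N\ge3$.** Bound states require $a\in\{0,\frac12\}$. They also require that, for all open $m$, the numbers $n_m=d\kappa_m/\pi$ be integers with $n_m\equiv n_0+2am\pmod2$. Only countably many triples $(\beta,k,d)$ satisfy this. Each carries a bound state exactly when $(R,\varepsilon)$ lies on a certain curve $\alpha(k)=\text{const}$, which contains points with arbitrarily small $R$. Such triples exist for every $N$ from $3$ to $8$.

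Part (2) differs from the wording of [2] in two places, and both changes are forced.

First, [2] states density in $[0,\pi]$, but its proof assumes (H). For fixed cylinders there are no states with $\beta\le\beta_*$. The whole interval is recovered as $R\to0$.

Second, the summary in [2] asserts, without proof, that each admissible $(a,\beta)$ has "exactly one or two" distances. This fails at $(0,\pi)$, as the body of [2] notes. The Appendix shows that it also fails with $\beta<\pi$ for special $(R,\varepsilon)$. An exceptional set is therefore unavoidable.

## 4. Proof

### 4.1 Open channels drop out

For closed $m$ we have $\|u_m\|_{L^2}^2=O(q_m^{-3})$, which is summable. For open $m$, the modulus $|u_m|$ is constant on $z\le0$ and on $z\ge d$. Hence $u$ is square integrable if and only if
$$u_m(0)=u_m(d)=0\quad\text{for every open }m.\tag{3}$$
These are exactly the values of $u_m$ that enter (2). So, given (3), the system (2) becomes
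$$Dc=\overline T c',\qquad Dc'=Tc.\tag{4}$$

**Lemma 1.** *Let $N\ge1$. A bound state exists if and only if, for some $\sigma=\pm1$,*
$$e^{id\kappa_m}=\sigma\omega^m=\sigma\omega^{-m}\quad\text{for every open }m,\tag{5}$$
*and $D=\sigma T$. The state is then* (1) *with $c'=\sigma c$.*

*Proof.* Condition (3) reads $c=c'\omega^{-m}e^{id\kappa_m}$ and $c'=c\,\omega^me^{id\kappa_m}$. For $m=0$ it shows that $c$ and $c'$ are both nonzero and that $c'/c=c/c'$. Thus $c'=\sigma c$. Now (3) is (5). Since $D$ is real, (4) is $D=\sigma T$. ∎

Condition (5) says that each $n_m=d\kappa_m/\pi$ is a positive integer, that $\sigma=(-1)^{n_0}$, and, when $N\ge2$, that
$$a\in\{0,\tfrac12\},\qquad n_m\equiv n_0+2am\pmod 2.\tag{6}$$
The equation $D=\sigma T$ says that
$$\operatorname{Im}T=0\qquad\text{and}\qquad F:=D-\sigma\operatorname{Re}T=0 .$$
The first of these is automatic if $a\in\{0,\frac12\}$. It is also automatic if $\beta=0$, because the terms $m$ and $-m$ of $T$ are then conjugate.

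### 4.2 No open channel

For $N=0$, condition (3) is empty, and (4) has a nonzero solution whenever $D+|T|=0$. This continuous function of $k$ tends to $-\infty$ as $k\to0$ and to $+\infty$ as $k\to\beta$. Part (0) follows.

### 4.3 One open channel

**Lemma 2.** *If $N=1$, $\beta>0$, $0<a<\frac12$ and $d\ge\frac12$, then $\operatorname{Im}T<0$.*

*Proof.* For $\xi>k$ put $q=\sqrt{\xi^2-k^2}$ and $g(\xi)=-\partial_\xi(e^{-dq}/q)$. Then
$$e^{d\xi}g(\xi)=\frac\xi q\Bigl(\frac dq+\frac1{q^2}\Bigr)e^{dk^2/(\xi+q)}$$
is a product of positive decreasing functions. Hence $0<g(\xi+2\pi)\le e^{-\pi}g(\xi)$.

Put $\theta=2\pi a\in(0,\pi)$. Pairing the terms $m$ and $-m$ gives
$$-\operatorname{Im}T=\sum_{m\ge1}\gamma_m\sin m\theta,\qquad \gamma_m=\int_{2\pi m-\beta}^{2\pi m+\beta}g,\qquad 0<\gamma_m\le e^{-\pi(m-1)}\gamma_1 .$$
Since $|\sin m\theta|\le m\sin\theta$, the sum is at least
$$\gamma_1\sin\theta\,\Bigl(1-\sum_{m\ge2}me^{-\pi(m-1)}\Bigr)=\gamma_1\sin\theta\,\bigl(2-(1-e^{-\pi})^{-2}\bigr)>0.\qquad∎$$

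**Lemma 3.** *Let $N\in\{1,2\}$. Fix $a$, $\beta$, $\sigma$ and an integer $n\ge1$, and set $d=n\pi/\sqrt{k^2-k_-^2}$. Then $F$ has at most one zero $k$ in the band, and it has none unless* (H) *holds. Under* (H) *it has one if $\sigma\cos2\pi a\ne1$ or if $n$ is large.*

*Proof.* A closed channel $m$ contributes to $F$ the term $(1-\tau e^{-t})/q_m$, where $\tau=\sigma\cos2\pi ma$ and $t=dq_m$. The $k$-derivative of this term is
$$\frac{k}{q_m^3}\Bigl[1-\tau e^{-t}\Bigl(1+t+\frac{t^3}{n^2\pi^2}\Bigr)\Bigr].$$
It is positive because $|\tau|\le1$ and $e^t>1+t+t^3/6$. Since $-\alpha$ also increases, $F$ is strictly increasing. As $k\downarrow k_-$ we have $d\to\infty$, so $F\to D(k_-)$.

It remains to find a positive value of $F$. One of the channels $m=\pm1$ opens at $k_+$. If $\sigma\cos2\pi a\ne1$, its term tends to $+\infty$ there, and so does $F$. In any case we can fix $k$ with $D(k)>0$, and then $F(k)>0$ for large $n$. ∎

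For $N=1$, condition (5) says that $d\kappa_0=n\pi$ and $\sigma=(-1)^n$. Since $\kappa_0<2\pi$, this forces $d>n/2$. By Lemma 2, $T$ is then real exactly when $\beta=0$ or $a\in\{0,\frac12\}$. Lemma 3 settles the remaining equation $F=0$. The distances are discrete because each $n$ gives at most one, and $d>n/2$. Part (1) follows.

### 4.4 Two open channels

By (6), $a\in\{0,\frac12\}$ and
$$d\kappa_0=l\pi,\qquad d\kappa_{-1}=n\pi,\qquad l-n\equiv2a\pmod2,\tag{7}$$
with positive integers $l,n$. The only other condition is $F=0$. Lemma 3 shows that (H) is necessary. Note that $\kappa_0^2-\kappa_{-1}^2=4\pi(\pi-\beta)$.

If $\beta=\pi$, then $l=n$, so $a=0$. Under (H), Lemma 3 gives at most one distance for each $n$, and one for each odd or large $n$. These distances satisfy $d>n/3$. This proves the claim about $\beta=\pi$.

If $\beta<\pi$, then $l>n$, and the two equations in (7) can be solved explicitly:
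$$k^2=(2\pi-\beta)^2+4\pi\rho\,(\pi-\beta),\tag{8}$$
where
$$\rho=\frac{n^2}{l^2-n^2},\qquad d^2=\frac{\pi(l^2-n^2)}{4(\pi-\beta)} .$$
On the curve (8),
$$q_1^2=4\pi(2+\rho)(\beta-b_\rho),\qquad b_\rho=\frac{\pi\rho}{2+\rho},$$
so the curve lies in the band exactly for $b_\rho<\beta<\pi$.

Let $D_\rho(\beta)$ and $F_{l,n}(\beta)$ be the values of $D$ and $F$ along this curve. The first is defined for every real $\rho\ge0$, and $D_0=D(k_-)$. *The bound states with $\beta<\pi$ correspond exactly to the zeros of the functions $F_{l,n}$, where $l>n\ge1$ and $l-n\equiv 2a \pmod 2$.*

**Monotonicity.** The formula for $D$ with closed channels $m\ne0,-1$ makes sense for all $0<k<2\pi+\beta$, and it increases strictly with $k$. The closed values of $|\beta_m|$ come in pairs
$$(2j+1)\pi\pm(\pi-\beta),\qquad j\ge1 .$$
Since $\xi\mapsto(\xi^2-k^2)^{-1/2}$ is convex, $D$ is nonincreasing in $\beta$ at fixed $k$. Along (8), $k$ decreases as $\beta$ grows. Hence every $D_\rho$ is strictly decreasing.

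In particular $D_0$ decreases from $D_0(0+)=+\infty$. Let $\beta_*$ be its zero in $(0,\pi]$, or $\pi$ if it has none. Then (H) means $\beta>\beta_*$. Since (H) holds at any fixed $\beta>0$ for small $R$, we get $\beta_*\to0$ as $R\to0$.

**Density.** Let $\beta_*<\beta_0<\pi$. At $\beta_0$, the function $D$ runs from a negative value to $+\infty$ across the band. So $D_\rho(\beta_0)=0$ for some real $\rho>0$. Take any $\beta',\beta''$ with $b_\rho<\beta'<\beta_0<\beta''<\pi$. Then
$$D_\rho(\beta')>0>D_\rho(\beta'').$$
Choose pairs $(l,n)$ of the required parity with $n\to\infty$ and $l/n\to\sqrt{1+1/\rho}$. Then $d\to\infty$, so $T\to0$ and $F_{l,n}\to D_\rho$ on $[\beta',\beta'']$. For large $n$, the function $F_{l,n}$ therefore has a zero in $(\beta',\beta'')$.

**Countability and uniqueness.** Fix $R$. The equation $F_{l,n}=0$ reads $A=A_{l,n}(\beta)$, where $A_{l,n}:=A+k^2F_{l,n}$ does not depend on $\varepsilon$. This function is analytic on $(b_\rho,\pi)$. At $b_\rho$ only $q_1$ vanishes, and $\sinh(dq_1)/q_1$ is analytic in $d$ and $q_1^2$. Since $\sigma\omega=(-1)^n$,
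$$A_{l,n}=k^2\,\frac{1-(-1)^n\cosh (dq_1)}{q_1}+(\text{a function analytic at }b_\rho).$$
The first term is $(\beta-b_\rho)^{-1/2}$ times an analytic function that is not identically zero. So $b_\rho$ is a branch point of $A_{l,n}$.

Thus $A_{l,n}$ is not constant, and $A=A_{l,n}(\beta)$ has at most countably many solutions. This proves countability.

Moreover, the position of the branch point determines $\rho$. The singular term then determines $d$, and hence $(l,n)$. So distinct pairs give distinct analytic functions, and any two of these agree at only countably many points. Exclude the countably many $\varepsilon$ for which $A$ is such a common value. Then no $\beta$ belongs to two pairs $(l,n)$. Part (2) follows.

### 4.5 Three or more open channels

The necessary conditions in part (3) are (6). For open $m$,
$$n_m^2=P(m):=n_0^2-4d^2\Bigl(m^2+\frac\beta\pi m\Bigr).$$
The integers $n_{-1},n_0,n_1$ determine this quadratic. Explicitly,
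$$8d^2=2n_0^2-n_1^2-n_{-1}^2,\qquad \beta=\frac{\pi(n_{-1}^2-n_1^2)}{8d^2},\qquad k^2=\beta^2+\frac{\pi^2n_0^2}{d^2}.$$
So there are only countably many triples $(\beta,k,d)$.

For each triple, the remaining condition $F=0$ has the form $A/k^2+L=W$, with $W$ independent of $R$ and $\varepsilon$. For every small $R$ we have $L<W$, so exactly one $\varepsilon>1$ solves it.

Finally, channel $m$ is open exactly when $P(m)>0$. Each row below defines a triple $(\beta,k,d)$ that avoids the thresholds and satisfies (6), as substitution shows.

| $N$ | $a$ | $P(m)$ | $n_m$ in the open channels |
|---|---|---|---|
| 3 | $0$ | $3^2-8m^2$ | 1, 3, 1 |
| 4 | $0$ | $3^2-4(m^2+m)$ | 1, 3, 3, 1 |
| 5 | $\frac12$ | $8^2-15m^2$ | 2, 7, 8, 7, 2 |
| 6 | $0$ | $11^2-20(m^2+m)$ | 1, 9, 11, 11, 9, 1 |
| 7 | $0$ | $233^2-4980m^2-2220m$ | 127, 197, 227, 233, 217, 173, 53 |
| 8 | $0$ | $73^2-420(m^2+m)$ | 17, 53, 67, 73, 73, 67, 53, 17 |

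This proves part (3) and completes the proof of the theorem. ∎

The last two rows come from the work of Allison and Bremner on square values of quadratics [7, 8]. A state with $N\ge9$ would give a non-square quadratic with nine consecutive square values. I know of no such quadratic; see [9] for that problem.

## 5. Parity and the thin limit

The descriptions of the embedded states given in [2] follow directly.

*Parity.* If $a\in\{0,\frac12\}$, substituting $c'=\sigma c$ in (1) gives
$$u(x+a,d-z)=-\sigma e^{ia\beta}u(x,z).$$
So the state is symmetric for $\sigma=-1$ and skew-symmetric for $\sigma=1$.

*Thin limit.* Let $N\in\{1,2\}$, fix $a$, $\beta$ and $\varepsilon$, and let $R\to0$. Put $\tau=\sigma\cos2\pi a$ and $q=\sqrt{k_+^2-k^2}$. Let $\nu\in\{1,2\}$ be the number of channels that open at $k_+$. At a bound state, $F=0$ reads
$$\alpha(k)=\nu\,\frac{1-\tau e^{-dq}}q+O(1),$$
uniformly in $n$, and the left side tends to infinity.

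If $\tau\ne1$ and $n$ is fixed, then $q\to0$ and $\alpha q\to\nu(1-\tau)$. Hence
$$k_+-k\sim\frac{\nu^2(1-\tau)^2k_+^3}{2A^2}.$$
If $\tau=1$, the right side is at most $\nu d+O(1)$. Such states therefore occur only beyond a minimal distance, which tends to infinity as $R\to0$.

## Appendix. Three distances can occur

This is not needed for the theorem. It shows that "one or two distances" cannot hold for all cylinders, even when $\beta<\pi$.

**Proposition.** *Let $a=0$ and $N=2$. Arbitrarily near any $(R,\varepsilon)$ with $\beta_*<\pi$ there is a pair for which some $\beta<\pi$ carries at least three distances.*

*Proof.* Use $(A,L,\beta)$ as parameters, in the open set where $A>0$ and $\beta_*<\beta<\pi$. Let $\rho_\infty$ be the unique zero of the strictly increasing function $\rho\mapsto D_\rho(\beta)$. It depends continuously on the parameters.

Suppose $\rho_\infty$ is not constant on a sufficiently short arc of parameters. Then $D_\rho$ changes sign on the arc for a whole interval of values $\rho$. As in §4.4, some point of the arc carries a bound state with $\rho$ in that interval and with $d$ as large as we like. We use this observation twice.

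For fixed $\beta$, each equation $F_{l,n}=0$ or $D_\rho=0$ defines a line
$$A/k^2+L=W(\beta)$$
in the $(A,L)$-plane. By (8), two such lines are parallel exactly when they have the same $\rho$. Since $T>0$ for $a=0$, the lines $F_{l,n}=0$ and $D_\rho=0$ with the same $\rho$ are disjoint.

Start from a bound state with $\rho=\rho_1$, and move along its line with $\beta$ fixed. This line meets each line $D_\rho=0$ at most once, so $\rho_\infty$ is not constant on any segment of it. Arbitrarily nearby we thus obtain a second state, with $\rho_2\ne\rho_1$ and a larger distance.

Now vary $\beta$ and follow the intersection point of the two lines, so that both states persist. Suppose $\rho_\infty$ equals a constant $\rho_3$ on an arc of this path. Then $\rho_3\neq\rho_1,\rho_2$. Eliminating $A$ and $L$ from the three equations $A/k_j^2+L=W_j$ gives
$$(k_2^{-2}-k_3^{-2})W_1+(k_3^{-2}-k_1^{-2})W_2+(k_1^{-2}-k_2^{-2})W_3=0 .$$
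By analyticity this holds on $(b,\pi)$, where $b=\max_j b_{\rho_j}$. The three coefficients are analytic and nonzero at $b$. Each $W_j$ has a branch point at $b_{\rho_j}$: for $j=1,2$ this was shown in §4.4, and for $j=3$ it comes from the term $1/q_1$. The points $b_{\rho_j}$ are distinct, so exactly one summand is singular at $b$. This is a contradiction.

Hence $\rho_\infty$ is not constant on any arc of the path. A third state, with a still larger distance, appears arbitrarily nearby. ∎
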